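\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp weighted bounds for H\"ormander multipliers]{Sharp weighted bounds for linear and multilinear H\"ormander multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp power of the weight characteristic in the weighted H\"ormander multiplier theorem with $A_{ps/n}$ weights, for every smoothness $n/2<s\le n$ and every $p>n/s$. We do the same for $m$-linear multipliers with multiple weights when $mn/2<s<mn$. In particular, the linear $A_2$ bound fails for Mikhlin multipliers with $n$ derivatives, and the correct power is $3/2$. The proof rests on a pointwise domination by shifted sparse operators.
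\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to find the exact dependence on the weight in the weighted H\"ormander multiplier theorem. For Calder\'on--Zygmund operators this question was answered by Hyt\"onen's $A_2$ theorem \cite{Hyt}, and sparse domination \cite{Ler13,Lac} has since become the standard route to such bounds. With less regularity the answer can change. Honz\'ik and Lerner \cite{HL} recently proved that the sharp $A_2$ exponent of rough homogeneous singular integrals is $3/2$. For Marcinkiewicz multipliers it is $2$, see \cite{Ler19,Mar}.

Let $m\ge1$ and consider the Fourier multiplier
\[
T(f_1,\dots,f_m)(x)=\int_{\R^{mn}}a(\vec\xi\,)e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\prod_{i=1}^m\widehat f_i(\xi_i)\,d\vec\xi .
\]
Fix a smooth $\psi$ supported in $\{1/2\le|\vec\xi\,|\le2\}$ with $\sum_j\psi(2^{-j}\cdot)=1$ away from the origin. H\"ormander's condition is
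\begin{equation}\label{eq:H}
\|a\|_s:=\sup_{j\in\Z}\|a(2^j\cdot)\psi\|_{H^s(\R^{mn})}<\infty,\qquad \frac{mn}2<s\le mn .
\end{equation}
Throughout, $r=mn/s\in[1,2)$, $r<p_1,\dots,p_m<\infty$ and $1/p=\sum_{i=1}^m1/p_i$. We put
\[
\frac1{p_0}=1-\frac1p,\qquad \theta_0=\frac1p,\qquad \theta_i=\frac1r-\frac1{p_i}\quad(1\le i\le m),\qquad \theta_*=\max_{0\le i\le m}\theta_i .
\]
The number $1/p_0$ may be zero or negative. Write $\av f_{\rho,Q}=(|Q|^{-1}\int_Q|f|^\rho)^{1/\rho}$ and $\av f_Q=\av f_{1,Q}$. Given weights $w_1,\dots,w_m$, let $\sigma_0=v=\prod_iw_i^{p/p_i}$, let $\sigma_i=w_i^{-r/(p_i-r)}$ for $i\ge1$, and set
\[
[\vec w]_{A_{\vec P/r}}=\sup_Q\prod_{i=0}^m\av{\sigma_i}_Q^{p\theta_i}.
\]
For $m=1$ this is the usual $[w]_{A_{p/r}}$. The following result is due to Kurtz and Wheeden \cite{KW} for $m=1$ and integer $s$. The form with multiple weights is due to Li and Sun \cite{LS}.

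\begin{ThmA}
If \eqref{eq:H} holds and $[\vec w]_{A_{\vec P/r}}<\infty$, then $T$ maps $L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)$ boundedly into $L^p(v)$.
\end{ThmA}

We want to determine, for $A\ge1$, the size of
\[
\mathcal N(A)=\sup\big\{\|T\|_{L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^p(v)}:\ \|a\|_s\le1,\ [\vec w]_{A_{\vec P/r}}\le A\big\}.
\]
The closest earlier work is that of Bui, Conde-Alonso, Duong and Hormozi \cite{BCDH} and of K.~Li \cite{Li}. Li dominated singular integrals with $L^r$-H\"ormander kernels by sparse operators with $L^r$ averages. This gives the power
\begin{equation}\label{eq:old}
\gamma_0=\max\Big\{1,\max_{1\le i\le m}\frac{(p_i/r)'}p\Big\}
\end{equation}
of $[\vec w]_{A_{\vec P/r}}$. In \cite{Li} this bound is also stated for the multipliers \eqref{eq:H} with $r=mn/s$. However, their kernels need not satisfy the $L^r$-H\"ormander condition at this critical index (Proposition \ref{prop:example}). See also \cite{BRS} for sparse form bounds for multipliers and \cite{BGX} for the dependence on the weight in Besov spaces. As far as we know, the growth of $\mathcal N(A)$ had not been determined even for $m=n=s=1$.

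From now on we assume that
\[
s<mn\qquad\text{or}\qquad m=1 .
\]
Our first result is a sparse bound that does hold at the critical index. A family $\cS$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\gtrsim|Q|$. We write $Q\dotplus u=Q+\ell(Q)u$. Implicit constants depend only on $m,n,s,\psi$ and the $p_i$.

\begin{Theorem}\label{thm:sparse}
There is $\rho\in[1,r]$, with $\rho<r$ if $r>1$, such that the following holds. If $\|a\|_s\le1$, there are sequences $c_\ell:\Z^{mn}\to[0,\infty)$, $\ell\in2^{\Z}$, with $\sum_{\vec u}c_\ell(\vec u)^2\le1$, such that for any bounded compactly supported $f_1,\dots,f_m$ some sparse family $\cS$ of dyadic cubes satisfies
\[
|T(f_1,\dots,f_m)|\lesssim\sum_{Q\in\cS}\sum_{\vec u\in\Z^{mn}}\frac{c_{\ell(Q)}(\vec u)}{(1+|\vec u|)^s}\prod_{i=1}^m\av{f_i}_{\rho,Q\dotplus u_i}\,\chi_Q\qquad\text{a.e.}
\]
\end{Theorem}

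It will be essential that the coefficients depend on $Q$ only through its side length. Our main results are the next two theorems.

\begin{Theorem}\label{thm:linear}
Let $m=1$, $n/2<s\le n$ and $n/s<p<\infty$. Then $\mathcal N(A)\eqsim A^\gamma$, where
\[
\gamma=\begin{cases}\max\Big\{1,\ \dfrac2p+\dfrac12-\dfrac sn\Big\},& s<n,\\[3mm]
\max\Big\{\dfrac1{p-1}+\dfrac12,\ 1+\dfrac1{2(p-1)}\Big\},& s=n.\end{cases}
\]
Thus $\|T\|_{L^p(w)\to L^p(w)}\lesssim\|a\|_s[w]_{A_{ps/n}}^\gamma$, and this cannot be improved.
\end{Theorem}

\begin{Theorem}\label{thm:multi}
Let $m\ge2$ and $mn/2<s<mn$. Then $\mathcal N(A)\eqsim A^\gamma$, where
\[
\gamma=\frac1p+\max\Big\{\sum_{i=0}^m\frac{x_i}{p_i}-\frac12\max_{1\le i\le m}x_i\Big\}
\]
and the outer maximum is taken over all $x_0,\dots,x_m\ge0$ with
\begin{equation}\label{eq:constraints}
\min_{0\le i\le m}x_i=0,\qquad \sum_{i=0}^m\theta_ix_i\le\frac1p,\qquad \max_{1\le i\le m}x_i\le\frac1{p\theta_*}.
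\end{equation}
For instance, $\gamma=1$ if $p\ge2$, and $\gamma=\frac2p-\frac12$ if $m=2$ and $p\le1$.
\end{Theorem}

For $m=1$ and $s=n$, the bound with the power \eqref{eq:old} is therefore false for every $p$. The sharp $A_2$ exponent is $3/2$, and a single explicit Mikhlin multiplier attains it (Proposition \ref{prop:example}). For $s<mn$ the bound with the power \eqref{eq:old} is true, but it is sharp only when $\gamma_0=1$. In fact $\gamma$ stays bounded as $p_i\to r$, while $\gamma_0\to\infty$.

The formula for $\gamma$ comes from a count. A term in Theorem \ref{thm:sparse} with large $\vec u$ involves $m+1$ small cubes inside one large cube. It matters only if each $\sigma_i$ is concentrated on its own small cube. One may think of $A^{x_i}$ as the number of terms that share one concentration point of $\sigma_i$. The three conditions in \eqref{eq:constraints} then correspond, in order, to Lemma \ref{lem:chains}(c), Lemma \ref{lem:weights}(b) and Lemma \ref{lem:weights}(a).

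We prove Theorem \ref{thm:sparse} in Section \ref{sec:sparse}, the upper bounds in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:remarks} contains some remarks.

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

We follow the scheme of Lerner's local mean oscillation formula \cite{Ler10}, with polynomials in place of constants. See \cite{DP} for other sparse bounds modulo polynomials.

If $r=1$, then $m=1$ and we take $\rho=1$. Otherwise we take $\rho\in(1,r)$ so close to $r$ that
\begin{equation}\label{eq:rho}
\frac m\rho-\frac mr<\frac12,\qquad s_0:=\frac n2+\frac{(m-1)n}\rho<s .
\end{equation}
This is possible because $r<2$. In both cases \eqref{eq:rho} holds, and
\begin{equation}\label{eq:weak}
\|T\|_{L^\rho\times\dots\times L^\rho\to L^{\rho/m,\infty}}\lesssim\|a\|_s .
\end{equation}
For $m=1$ this is H\"ormander's theorem \cite{Hor}. For $m\ge2$ we use \cite[Theorem 1.1]{GMNT}. It bounds $T:L^{q_1}\times\dots\times L^{q_m}\to L^q$, where $1<q_k<\infty$ and $1/q=\sum1/q_k$, by the version of \eqref{eq:H} with the product Sobolev space of order $(s_1,\dots,s_m)$. The hypotheses are that $s_k>n/2$ and that $\sum_{k\in J}(s_k/n-1/q_k)>-1/2$ for every nonempty $J$. We take $s_k=s/m$ and $q_k=\rho$.

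\begin{Lemma}\label{lem:local}
Let $\|a\|_s\le1$ and fix an integer $M>s$. There are sequences $c_\ell$ as in Theorem \ref{thm:sparse} with the following property. Let $\alpha_Q$ denote the coefficient of $\chi_Q$ in that theorem. For every dyadic cube $Q$ there is a polynomial $\Pi_Q$ of degree less than $M$ such that
\[
\Omega_Q=\{x\in Q:|T(\vec f\,)(x)-\Pi_Q(x)|>C\alpha_Q\}
\]
has measure at most $2^{-n-3}|Q|$. If all $f_i$ are supported in $5Q$, then $\Pi_Q=0$.
\end{Lemma}

\begin{proof}
Dyadic dilations of $a$ preserve $\|a\|_s$, and $T$ commutes with translations. So we may assume $Q=[0,1)^n$. Let $k_j$ be the inverse Fourier transform of $a(2^j\cdot)\psi$, and let $K_j=2^{jmn}k_j(2^j\cdot)$. Put $G_j=|k_j|^2*(1+|\cdot|)^{-D}$ with $D>2s+mn$. This function is essentially constant on unit cubes. Since $k_j$ is reproduced by convolution with a fixed Schwartz function,
\[
|k_j|^2+|\nabla^Mk_j|^2\lesssim G_j,\qquad \int G_j(\vec y)(1+|\vec y|)^{2s}\,d\vec y\lesssim1 .
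\]
For $|\vec u|_\infty\ge3$ let $B_{\vec u}=-\vec u+[-1,1]^{mn}$ and $g_j(\vec u)=(\int_{2^jB_{\vec u}}G_j)^{1/2}$. Then
\begin{equation}\label{eq:gj}
\Big(\sum_{|\vec u|_\infty\ge3}|\vec u|^{2s}g_j(\vec u)^2\Big)^{1/2}\lesssim2^{-js},\qquad j\in\Z .
\end{equation}
For $j\le0$ we have $\sup_{B_{\vec u}}|\nabla^MK_j|\lesssim2^{jM}g_j(\vec u)$. For $j>0$, write $\vec y=(y_1,y')$. Scaling and the embedding $\ell^2\subset\ell^{\rho'}$ give
\[
\|K_j\chi_{B_{\vec u}}\|_{L^1_{y_1}(L^{\rho'}_{y'})}\lesssim\|K_j\chi_{B_{\vec u}}\|_{L^2_{y_1}(L^{\rho'}_{y'})}\lesssim2^{js_0}g_j(\vec u).
\]
Define $\kappa(\vec u)=\sum_{j\le0}2^{jM}g_j(\vec u)+\sum_{j>0}2^{js_0}g_j(\vec u)$ for $|\vec u|_\infty\ge3$, and $\kappa(\vec u)=1$ otherwise. Since $s_0<s<M$, \eqref{eq:gj} shows that $(1+|\vec u|)^s\kappa(\vec u)$ has bounded $\ell^2$ norm. We let $c_1$ be a small multiple of this sequence.

On $Q$ we have $T(\vec f\,)=T(\vec f\chi_{5Q})+\sum_jH_j$, where
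\[
H_j(x)=\sum_{|\vec u|_\infty\ge3}\int_{\prod_i(Q\dotplus u_i)}K_j(x-y_1,\dots,x-y_m)\prod_if_i(y_i)\,d\vec y .
\]
Indeed, the operators with kernels $\sum_{|j|\le J}K_j$ satisfy \eqref{eq:weak} uniformly, so they converge to $T$ locally in measure. The argument of $K_j$ in the last integral lies in $B_{\vec u}$. Hence
\[
\sum_{j\le0}\sup_Q|\nabla^MH_j|\lesssim\alpha_Q,\qquad \sum_{j>0}\|H_j\|_{L^1(Q)}\lesssim\alpha_Q .
\]
The second estimate uses H\"older's inequality in $y'$ and Fubini's theorem. The series $\sum_{j\le0}H_j$ converges in $C^M$, and we let $\Pi_Q$ be its Taylor polynomial of order $M-1$ at the origin. The lemma follows from \eqref{eq:weak} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Choose $k_0$ so that all $f_i$ are supported in $(-2^{k_0},2^{k_0})^n$. Cut $[-2^{k_0},2^{k_0})^n$ into dyadic cubes of side $2^{k_0}$, and for $k\ge k_0$ cut $[-2^{k+1},2^{k+1})^n\setminus[-2^k,2^k)^n$ into dyadic cubes of side $2^k$. These cubes partition $\R^n$ and have $\Pi_Q=0$. Put them in $\cS$.

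Whenever $Q\in\cS$, add to $\cS$ the maximal dyadic $P\subset Q$ with $|P\cap\Omega_Q|>2^{-n-2}|P|$. They cover $\Omega_Q$ up to a null set and have total measure at most $|Q|/2$, so $\cS$ is sparse. By maximality $|P\cap\Omega_Q|\le|P|/4$. Thus $|\Pi_P-\Pi_Q|\lesssim\alpha_P+\alpha_Q$ on at least half of $P$. By the Remez inequality for polynomials of bounded degree, the same holds on all of $P$. Almost every $x$ lies in a smallest $Q\in\cS$ and is not in $\Omega_Q$. Telescoping the polynomials gives $|T(\vec f\,)(x)|\lesssim\sum_{Q\in\cS}\alpha_Q\chi_Q(x)$.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{thm:linear} and \ref{thm:multi}}\label{sec:upper}

In this section
\[
A=[\vec w]_{A_{\vec P/r}},\qquad W=A^{1/p},\qquad L=W^{1/\theta_*}\le A,\qquad\theta=\sum_{i=1}^m\theta_i=\frac sn-\frac1p .
\]
Note that $\prod_{i=0}^m\sigma_i^{\theta_i}=1$ and $\sum_{i=0}^m\theta_i=s/n$. The letter $\delta$ denotes a small positive constant, which may decrease from one occurrence to the next.

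Let $\cD$ be a dyadic grid and let $\cS\subset\cD$ be sparse. Write $I^{(l)}$ for the $l$-th ancestor of $I$, and put $\cD_l(R)=\{I:I^{(l)}=R\}$ and $\cS_l(R)=\cS\cap\cD_l(R)$. A nonnegative sequence $\beta$ is \emph{Carleson} if $\sum_{R\subset J}\beta_R|R|\lesssim|J|$ for all $J\in\cD$. Let $M_\eta h=\sup_{R\in\cD}\av h_{\eta,R}\chi_R$, where $0<\eta<1$. For Carleson $\beta$, the Carleson lemma and Doob's inequality give
\begin{equation}\label{eq:carleson}
\sum_R\beta_R|R|\inf_RM_\eta h\lesssim\int M_\eta h\lesssim\frac1{1-\eta}\int|h| .
\end{equation}
For $0\le i\le m$ and $I\subset R$ define
\[
e_i(I,R)=\frac{\sigma_i(I)}{\sigma_i(R)},\qquad N_i(R)=\frac{\av{\sigma_i}_R}{\av{\sigma_i}_{1/2,R}}\ge1,\qquad\omega_R=\frac1W\prod_{i=0}^m\av{\sigma_i}_R^{\theta_i}\le1 .
\]
We begin with two lemmas that involve only the weights.

\begin{Lemma}\label{lem:weights}
Let $0\le i\le m$ and $\eps>0$.
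\begin{enumerate}
\item[(a)] $e_i(I,I^{(l)})\le\exp(-\delta lW^{-1/\theta_i})$.
\item[(b)] $\prod_{k=0}^mN_k(R)^{\theta_k}\le W$, and in particular $N_0\le A$. If $\beta$ is Carleson, then $\sum_{R\subset J}\beta_R\sigma_i(R)/N_i(R)\lesssim\sigma_i(J)$.
\item[(c)] The following sequences in $R$ are Carleson, the first uniformly in $l$:
\[
\frac{\omega_R^\eps}{1+l}\sum_{Q\in\cS_l(R)}e_0(Q,R),\qquad\qquad\omega_R\sup_l\sum_{Q\in\cS_l(R)}e_0(Q,R)^{1+\eps}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $E$ be the complement in $R$ of one of its children. By H\"older's inequality,
\[
|E|^{s/n}\le\prod_{k=0}^m\sigma_k(E)^{\theta_k}\le\Big(\frac{\sigma_i(E)}{\sigma_i(R)}\Big)^{\theta_i}W|R|^{s/n}.
\]
So the child has $\sigma_i$-measure at most $(1-\delta W^{-1/\theta_i})\sigma_i(R)$. Now iterate.

(b) Jensen's inequality gives $\prod_k\av{\sigma_k}_{1/2,R}^{\theta_k}\ge1$, which is the first claim. The second is \eqref{eq:carleson} with $h=\sigma_i\chi_J$ and $\eta=1/2$.

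(c) We may assume $2\eps s/n<1$. Call $I\subset R$ \emph{heavy} if $\av v_I>2\av v_R$. Let $h_l(R)$ be the sum of $e_0(I,R)$ over the heavy $I\in\cD_l(R)$, and let $d_l(R)=2^{-ln}\#\cS_l(R)$. Since $\cS$ is sparse, $d_l$ is Carleson uniformly in $l$.

Let $\mathbb E$ denote the mean over $I\in\cD_l(R)$. The variables $t_k=\av{\sigma_k}_I/\av{\sigma_k}_R$ have mean one. For $0<\alpha<1$ and $t\ge0$ we have $t^\alpha\le1+\alpha(t-1)-\delta t\chi_{\{t>2\}}$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\mathbb E\prod_{k=0}^mt_k^{\eps\theta_k}\le\big(\mathbb E\,t_0^{2\eps\theta_0}\big)^{1/2}\le1-\delta h_l(R).
\]
This says that $\delta\omega_R^\eps h_l(R)|R|\le\omega_R^\eps|R|-\sum_{I\in\cD_l(R)}\omega_I^\eps|I|$. The sum of the right side over $R\subset J$ telescopes and is at most $l|J|$. Hence $\omega^\eps h_l/(1+l)$ is Carleson. It remains to observe that
\[
\sum_{Q\in\cS_l(R)}e_0(Q,R)\le h_l(R)+2d_l(R),\qquad\sum_{Q\in\cS_l(R)}e_0(Q,R)^{1+\eps}\lesssim\sum_{k\ge0}\frac{h_k(R)+d_k(R)}{2^{\eps kn}}.
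\]
For the last estimate, group the heavy $Q$ by the largest heavy $J$ with $Q\subset J\subset R$. If $J\in\cD_k(R)$, then $e_0(J,R)\le2^{n+1-kn}$ by maximality.
\end{proof}

The \emph{$i$-level} of a cube $R$ is $\lfloor\log_2\sigma_i(R)\rfloor$. At most one child of $R$ has the same $i$-level as $R$. So $\cD$ is partitioned into \emph{$i$-chains}: maximal sequences of cubes of equal $i$-level, each a child of the preceding one. They are finite by Lemma \ref{lem:weights}(a). Let $\cC_i(R)$ be the $i$-chain containing $R$, and call its largest cube its \emph{top}.

Suppose that children $R_0,\dots,R_m$ of every $R\in\cD$ have been chosen. A nonnegative sequence $\xi$ is \emph{$i$-thin} if
\[
\sum_{R\in\cC:\ P\subset R_i}\xi_R\lesssim1\qquad\text{for every $i$-chain $\cC$ and every $P\in\cD$.}
\]
A family of cubes is $i$-thin if its indicator is.

\begin{Lemma}\label{lem:chains}
Let $0\le i,j\le m$ and $\eps>0$.
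\begin{enumerate}
\item[(a)] If $\xi$ is $i$-thin, then $\sum_{R:\,P\subset R_i}\xi_R\,e_i(P,R)^\eps\lesssim1$ for every $P$.
\item[(b)] The sequence $1/N_i$ and the family $\{R:R_i\notin\cC_i(R)\}$ are $i$-thin.
\item[(c)] If $R_i\ne R_j$ for all $R$, then $\cD$ is the union of an $i$-thin family and a $j$-thin family.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The ancestors $R$ of $P$ whose $i$-level exceeds that of $P$ by $k$ lie in one chain and satisfy $e_i(P,R)\le2^{1-k}$.

(b) The indicator of a chain is Carleson, and $\sigma_i(R)$ varies by at most a factor $2$ along it. So the first claim follows from Lemma \ref{lem:weights}(b). If $R\in\cC$ and $P\subset R_i\notin\cC$, then $R$ is the smallest cube of $\cC$ containing $P$. This proves the second claim.

(c) By (b) we need only consider those $R$ with $R_i\in\cC_i(R)$ and $R_j\in\cC_j(R)$. Such an $R$ is the smallest common cube of these two chains. Their tops are nested. Suppose that the top of $\cC_i(R)$ is contained in the top of $\cC_j(R)$. Then it belongs to $\cC_j(R)$, so $\cC_i(R)$ determines $\cC_j(R)$, and hence $R$. Every $i$-chain therefore contains at most one cube of this kind. By symmetry, every $j$-chain contains at most one of the remaining cubes.
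\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $\|a\|_s\le1$, and let the $f_i$ be bounded and compactly supported with $\|f_i\|_{L^{p_i}(w_i)}=1$. If $r=1$ we assume $p\le2$. The case $p>2$ then follows by duality, since $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$.

Fix $b\in(r,2)$ so close to $2$ that the number $t$ given by $1/t=1/b-1/2$ exceeds $p$. Then fix $q>1$ and $\zeta>0$ with
\begin{equation}\label{eq:parameters}
2\zeta<\min_i\theta_i,\qquad\frac1r-2\zeta\ge\frac qb,\qquad\text{and}\quad\frac sn-2m\zeta\ge1\ \text{ if }m\ge2 .
\end{equation}
Theorem \ref{thm:sparse} remains true when $\rho$ is increased. So we may assume that $m(1/\rho-1/r)<1/(q'p_i)$ for $1\le i\le m$, keeping $\rho<r$ if $r>1$.

\medskip\noindent\emph{Step 1. A dyadic model.}
The triples of the dyadic cubes split into $3^n$ dyadic grids. In each grid, every dyadic cube $I$ lies in a unique cube $I^*$ of side $3\ell(I)$ (see \cite[Theorem 3.1]{LN}).

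Given a term $(Q,\vec u)$ in Theorem \ref{thm:sparse}, take the least $k\ge0$ with $2^k\ge|\vec u|_\infty$ and pass to the grid containing $3Q^{(k)}$. Then $(Q\dotplus u_i)^*=Q^*\dotplus u_i^*$ with $|\vec u-3\vec u^*|_\infty\le2$. These cubes and $Q^*$ lie in $3Q^{(k)}$. The smallest cube of the grid containing them has side $2^l\ell(Q^*)$ with $2^l\eqsim1+|\vec u|$. Use $\sum_{|\vec u-3\vec u^*|_\infty\le2}c_{\ell(Q)}(\vec u)$ as the coefficient of $\vec u^*$. We see that it suffices to bound the $L^p(v)$ norm of
\begin{equation}\label{eq:model}
\sum_{R\in\cD}\sum_{l\ge0}\sum_{Q\in\cS_l(R)}z_{Q,l}\chi_Q,\qquad z_{Q,l}=|R|^{-s/n}\sum_{\vec u}c_{R,l}(\vec u)\prod_{i=1}^mF_i(Q\dotplus u_i).
\end{equation}
Here $F_i(I)=|I|^{1/r}\av{f_i}_{\rho,I}$, and the sum runs over those $\vec u$ for which $R$ is the smallest cube containing $Q$ and all $Q\dotplus u_i$. The sequence $c_{R,l}$ is the restriction to $\{1+|\vec u|\eqsim2^l\}$ of an $\ell^2$ sequence that depends only on $2^{-l}\ell(R)$. So, after normalization, $c=c(R,l):=\|c_{R,l}\|_{\ell^2}$ satisfies
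\begin{equation}\label{eq:c}
\sum_{l\ge0}c(I^{(l)},l)^2\le1\qquad(I\in\cD).
\end{equation}

From now on $\|\cdot\|_b$, $\|\cdot\|_q$ and so on are norms of sequences indexed by $\cD_l(R)$. Apply the Cauchy--Schwarz inequality in $u_2,\dots,u_m$ and Young's inequality $\ell^2*\ell^b\subset\ell^t$ in $u_1$. Since $b<2$, this gives
\begin{equation}\label{eq:young}
\|z\|_t\le c\,|R|^{-s/n}\prod_{i=1}^m\|F_i\|_b=\frac{c\,W\omega_R}{v(R)^{1/p}}\prod_{i=1}^m\frac{\|F_i\|_b}{\sigma_i(R)^{\theta_i}} .
\end{equation}
When we treat a part of \eqref{eq:model}, each $F_i$ is restricted to the cubes occurring in that part.

\medskip\noindent\emph{Step 2. Principal cubes.}
If $r>1$, put $\eta=\rho/r$, $B=1$ and $\tilde\sigma_i(I)=|I|\av{\sigma_i}_{\eta,I}\le\sigma_i(I)$.

If $r=1$, put $B=A^{1/(p-1)}=[\sigma_1]_{A_{p'}}$ and $\tilde\sigma_1(I)=\sigma_1(I)$. The sharp reverse H\"older inequality \cite{HP} gives $\av{\sigma_1}_{1+\delta/B,I}\le2\av{\sigma_1}_I$. In this case define $\eta$ by $\frac1{\eta p}+\frac1{(1+\delta/B)p'}=1$.

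In both cases $(1-\eta)^{-1}\eqsim B$. For $i\ge1$ let $h_i=|f_i|^{p_i}w_i$, so that $|f_i|=h_i^{1/p_i}\sigma_i^{\theta_i}$. Let $\lambda_i(I)$ be $\sup_{J\supset I}\av{h_i}_{\eta,J}$ rounded up to a power of $2$, and put $\Phi_i(I)=\lambda_i(I)|I|$. Cubes for which this supremum vanishes contribute nothing, and for them we set $\lambda_i=0$. Every other cube $I$ lies in a largest cube $\pi_iI$ with the same value of $\lambda_i$. Let $\cP_i$ be the family of the cubes $\pi_iI$. Its members with $\lambda_i=2^k$ are disjoint and lie in $\{M_\eta h_i>2^{k-1}\}$. So H\"older's inequality and \eqref{eq:carleson} give, for every Carleson $\beta$,
\begin{equation}\label{eq:Phi}
F_i(I)\lesssim\Phi_i(I)^{1/p_i}\tilde\sigma_i(I)^{\theta_i},\qquad\sum_{P\in\cP_i}\Phi_i(P)\lesssim B,\qquad\sum_R\beta_R\Phi_i(R)\lesssim B .
\end{equation}
Counting cubes, we also have, for every $P\in\cD$ and $d\ge0$,
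\begin{equation}\label{eq:count}
\Big(\sum_{I\in\cD_d(P),\ \lambda_i(I)=\lambda_i(P)}\Phi_i(I)^q\Big)^{1/q}\le2^{-dn/q'}\Phi_i(P).
\end{equation}

Put $U=U(R,l)=\sum_{i=1}^m\|\tilde\sigma_i\|_q/\sigma_i(R)\le m$. We claim that
\begin{equation}\label{eq:U}
\sum_{l\ge0}U(R,l)\lesssim1\qquad\text{if }r>1 .
\end{equation}
This is a dyadic form of the Jawerth--Franke embedding. To prove it, run the above construction with $\sigma_i\chi_R$ in place of $h_i$, obtaining $\Phi$, $\pi$ and $\cP$. Then $\tilde\sigma_i(I)\le\Phi(I)$ for $I\subset R$. Group these $I$ by the smaller of $\pi I$ and $R$. By \eqref{eq:count}, $\sum_l\|\Phi\|_q\lesssim\Phi(R)+\sum_{P\in\cP}\Phi(P)\lesssim\sigma_i(R)$.

If $p>1$ we argue by duality, and fix $g\ge0$ with $\|g\|_{L^{p'}(v)}=1$. Let $\lambda_0(Q)$ be $\sup_{J\supset Q}(v(J)^{-1}\int_Jgv)^{p'}$ rounded up to a power of $2$. Put $\Phi_0(Q)=\lambda_0(Q)v(Q)$, and define $\pi_0$ and $\cP_0$ as before. Then $\int_Qgv\le\Phi_0(Q)^{1/p'}v(Q)^{1/p}$, and for every Carleson $\beta$,
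\begin{equation}\label{eq:Phi0}
\sum_{P\in\cP_0}\Phi_0(P)\lesssim1,\qquad\sum_R\beta_R\frac{\Phi_0(R)}{N_0(R)}\lesssim1,\qquad\sum_R\beta_R\Phi_0(R)\lesssim A .
\end{equation}
The first bound follows from Doob's inequality in $L^{p'}(v)$. The other two follow from it by grouping the cubes $R$ by $\pi_0R$ and using Lemma \ref{lem:weights}(b).

\medskip\noindent\emph{Step 3. The terms with exponential decay in $l$.}
Fix $i\ge1$ and consider the terms of \eqref{eq:model} with $\lambda_i(Q\dotplus u_i)=\lambda_i(R)$. These include all terms with $l=0$. By \eqref{eq:parameters}, \eqref{eq:Phi} and \eqref{eq:count},
\[
\|F_i\|_b\lesssim\|\Phi_i\|_q^{1/p_i}\|\tilde\sigma_i\|_q^{\theta_i}\le2^{-ln/(q'p_i)}\Phi_i(R)^{1/p_i}\sigma_i(R)^{\theta_i}.
\]
For $k\ne i$ we use $\|F_k\|_b\le\|F_k\|_\rho\le2^{ln(1/\rho-1/r)}F_k(R)$. By \eqref{eq:young} and the choice of $\rho$,
\[
z_{Q,l}\lesssim2^{-\delta l}W\omega_Rv(R)^{-1/p}\prod_{k=1}^m\Phi_k(R)^{1/p_k}.
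\]
For fixed $l$, Lemma \ref{lem:weights}(c), H\"older's inequality and \eqref{eq:Phi} now give
\[
\Big(\sum_{Q\in\cS}z_{Q,l}^p\,v(Q)\Big)^{1/p}\lesssim2^{-\delta l}WB^{1/p}.
\]
The norm $\|\sum_Qz_{Q,l}\chi_Q\|_{L^p(v)}$ is at most the left side if $p\le1$. If $p>1$, it is at most $CA^{1/p'}$ times the left side, because $\sum_{Q\in\cS}\Phi_0(Q)\lesssim A$. So these terms contribute at most a constant times $WB^{1/p}A^{(1/p_0)_+}$. This equals $A^{\max\{1,1/p\}}$ if $r>1$ and $A^{1/(p-1)+1/p'}$ if $r=1$. In both cases it is at most $A^\gamma$.

\medskip\noindent\emph{Step 4. The main terms.}
In the remaining terms $l\ge1$ and $\pi_i(Q\dotplus u_i)\subsetneq R$ for all $i\ge1$. Let $R_0$ and $R_i$ be the children of $R$ containing $Q$ and $Q\dotplus u_i$. By the minimality of $R$, the cubes $R_0,\dots,R_m$ \emph{are not all equal}. After splitting into finitely many cases, we may assume that their positions inside $R$ are the same in all terms. Define
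\[
X_i=X_i(R,l)=\sum_{d=0}^{l-1}2^{-dn/q'}\sum_{\substack{P\in\cP_i\cap\cD_{l-d}(R)\\ P\subset R_i}}\Phi_i(P)\,e_i(P,R)^\zeta ,
\]
and let $\bar X_i$ be the same sum without the factor $e_i(P,R)^\zeta$.

Write $(\tilde\sigma_i(I)/\sigma_i(R))^{\theta_i}\le e_i(I,R)^{2\zeta}(\tilde\sigma_i(I)/\sigma_i(R))^{\theta_i-2\zeta}$, and estimate one factor $e_i(I,R)^\zeta$ by Lemma \ref{lem:weights}(a). H\"older's inequality and \eqref{eq:parameters} yield
\[
\frac{\|F_i\|_b}{\sigma_i(R)^{\theta_i}}\lesssim\exp(-\delta lW^{-1/\theta_i})\,\|\Phi_i\,e_i(\cdot,R)^\zeta\|_q^{1/p_i}\,U^{\theta_i-2\zeta}.
\]
Grouping the cubes $I$ by $\pi_iI$ and using \eqref{eq:count}, we obtain the first of the two bounds
\begin{equation}\label{eq:F}
\frac{\|F_i\|_b}{\sigma_i(R)^{\theta_i}}\lesssim\exp(-\delta lW^{-1/\theta_i})X_i^{1/p_i}U^{\theta_i-2\zeta},\qquad
\frac{\|F_i\|_b}{\sigma_i(R)^{\theta_i}}\lesssim\bar X_i^{1/p_i}U^{\theta_i}.
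\end{equation}
The second is the same computation with $\zeta=0$.

Call $\xi=\xi(R,l)\ge0$ \emph{$i$-admissible} if $\sum_{R,l}\xi X_i\lesssim B$. Weighted geometric means of $i$-admissible functions are $i$-admissible. Summing first over $R$ for fixed $P$ and $d$, and then using \eqref{eq:Phi}, we find two kinds of examples.
\begin{itemize}
\item Every $i$-thin sequence is $i$-admissible, by Lemma \ref{lem:chains}(a).
\item For $\Lambda\ge1$, the function $\tau_\Lambda=c^2+\Lambda^{-1}\exp(-\delta l/\Lambda)$ even satisfies $\sum_{R,l}\tau_\Lambda\bar X_i\lesssim B$, by \eqref{eq:c}.
\end{itemize}
Since $c\le\tau_\Lambda^{1/2}$ and $\tau_\Lambda\le2$, we have
\begin{equation}\label{eq:tau}
c\exp(-\delta l/\Lambda)\lesssim\Lambda^{(\mu-1/2)_+}\tau_\Lambda^\mu\qquad(0\le\mu\le m).
\end{equation}

\medskip\noindent\emph{Step 5. Linear programming, and the case $p\le1$.}
Let $m\ge2$. Suppose either that $J=\{1,\dots,m\}\setminus\{j\}$ for some $1\le j\le m$, or that $J=\{1,\dots,m\}$ and one of $p\le1$, $s/n\ge2/p$ holds. We claim that there are $i$-admissible $\xi_i$, $i\in J$, with
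\begin{equation}\label{eq:LP}
Wc\exp(-\delta l/L)\lesssim A^\gamma N_0^{-(1/p_0)_+}\prod_{i\in J}\xi_i^{1/p_i}.
\end{equation}

Put $y=1/(p\theta_*)$, so that $L=A^y$. Let $\kappa$ be the maximum of $x_0/p_0+\sum_{i\in J}x_i/p_i-x_*/2$ over nonnegative variables subject to
\[
x_i\le x_*\quad(i\in J),\qquad x_*\le y,\qquad\theta_0x_0+\sum_{i\in J}\theta_ix_i\le\frac1p .
\]
Then $\kappa\le\gamma-1/p$, because we can arrange that one of $x_0,\dots,x_m$ vanishes. If $j\notin J$, we set $x_j=0$. If $p\le1$, the maximum is attained with $x_0=0$. In the last case $\theta\ge\theta_0$, so $\theta\ge\theta_*$. At a vertex with $x_0,\dots,x_m>0$, all $m+2$ displayed constraints would be equalities. This would force $\theta_0x_0=1/p-\theta y\le0$, so there is no such vertex.

By the duality theorem of linear programming there are $\alpha,\mu,\mu_i\ge0$ with
\[
\frac\alpha p+\mu y=\kappa,\qquad\alpha\theta_0\ge\frac1{p_0},\qquad\alpha\theta_i+\mu_i\ge\frac1{p_i}\quad(i\in J),\qquad\sum_{i\in J}\mu_i\le\mu+\frac12 .
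\]
We may assume $\mu_i\le1/p_i$. Then $\xi_i=N_i^{p_i\mu_i-1}\tau_L^{p_i\mu_i}$ is $i$-admissible. By \eqref{eq:tau} and Lemma \ref{lem:weights}(b),
\[
c\exp(-\delta l/L)\lesssim L^\mu\tau_L^{\sum_J\mu_i},\qquad N_0^{(1/p_0)_+}\prod_{i\in J}N_i^{1/p_i-\mu_i}\le W^\alpha .
\]
As $W^\alpha L^\mu=A^\kappa$, this proves \eqref{eq:LP}.

Now let $p\le1$, which forces $m\ge2$. By H\"older's inequality and Lemma \ref{lem:weights}(a),
\[
\sum_{Q\in\cS_l(R)}z_{Q,l}^pv(Q)\le\|z\|_t^p\,v(R)\max_Qe_0(Q,R)^{p/t}\le\|z\|_t^p\,v(R)\exp(-\delta l/A).
\]
Combine this with \eqref{eq:young}, \eqref{eq:F} and \eqref{eq:LP}, recalling that $L=\min_{0\le i\le m}W^{1/\theta_i}$. The $p$-th power of the $L^p(v)$ norm of the main terms is at most a constant times
\[
A^{\gamma p}\sum_{R,l}\prod_{i=1}^m(\xi_iX_i)^{p/p_i}\lesssim A^{\gamma p}.
\]
This finishes the proof for $p\le1$.

\medskip\noindent\emph{Step 6. The basic estimates for $p>1$.}
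We shall divide the triples $(R,l,Q)$ with $Q\in\cS_l(R)$ and $Q\subset R_0$ into boundedly many classes. For each class we must bound $\Sigma=\sum z_{Q,l}\int_Qgv$. Put $\eps=1/(2t)$ and
\[
Y=Y(R,l)=\omega_R\sum_Q\Phi_0(Q)e_0(Q,R)^\eps,\qquad\phi_R=\omega_R\sup_l\sum_{\substack{Q\in\cS_l(R)\\Q\subset R_0}}e_0(Q,R)^{1+\eps},
\]
where the sum defining $Y$ is restricted to the class under consideration. By Lemma \ref{lem:weights}(c), $\phi$ is Carleson. Also $\phi_R\le v(R_0)/v(R)$. Since $1/t'=1/p'+(1/p-1/t)$, H\"older's inequality and Lemma \ref{lem:weights}(a) give
\[
\frac{\omega_R}{v(R)^{1/p}}\Big\|\int_Qgv\Big\|_{t'}\le\omega_R\big\|\Phi_0^{1/p'}e_0(\cdot,R)^{1/p}\big\|_{t'}\le\exp(-\delta l/A)\,Y^{1/p'}\phi_R^{1/p-1/t}.
\]
Let $\nu=\nu_0=0$ if $m\ge2$. If $m=1$, let $\nu_0=1-1/r$ and $\nu=\nu_0+2\zeta$. By \eqref{eq:parameters},
\[
0<\frac1{p'}-\nu\le\theta-2m\zeta,\qquad\frac1{p'}-\nu_0\le\theta,\qquad\nu+\frac1t\le\frac12 .
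\]
So \eqref{eq:young} and the two bounds in \eqref{eq:F} yield
\begin{align}
\Sigma&\lesssim W\sum_{R,l}c\exp(-\delta l/L)\,\phi_R^{1/p-1/t}\,U^{1/p'-\nu}\,Y^{1/p'}\prod_{i=1}^mX_i^{1/p_i},\label{eq:main1}\\
\Sigma&\lesssim W\sum_{R,l}c\exp(-\delta l/A)\,U^{1/p'-\nu_0}\,Y^{1/p'}\prod_{i=1}^m\bar X_i^{1/p_i}.\label{eq:main2}
\end{align}

The cubes $Q$ with $\lambda_0(Q)=\lambda_0(R)$ contribute at most $\phi_R\Phi_0(R)$ to $Y$. The others have $\pi_0Q\subset R_0$ and contribute at most
\[
Y'(R)=\sum_{P\in\cP_0,\ P\subset R_0}\Phi_0(P)e_0(P,R)^\eps .
\]
Hence Lemma \ref{lem:chains}(a),(b) and \eqref{eq:Phi0} give the first of the bounds
\begin{equation}\label{eq:Y}
\sum_R\frac{\sup_lY}{N_0(R)}\lesssim1,\qquad\sum_R\sup_lY\lesssim A,\qquad\sum_{R,l}c^2Y\lesssim A .
\end{equation}
The second follows from $N_0\le A$. The third follows from \eqref{eq:c} and $\sum_{Q\in\cS}\Phi_0(Q)\lesssim A$.

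\medskip\noindent\emph{Step 7. The case $r=1$.}
Here $m=1$, $p\le2$ and $R_0\ne R_1$. Split $\cD$ by Lemma \ref{lem:chains}(c), and drop the bounded factors $\phi$ and $U$ in \eqref{eq:main1}. On the $1$-thin family we use $c\le c^{2/p'}$ and \eqref{eq:Y} to get
\[
\Sigma\lesssim W\Big(\sum c^2Y\Big)^{1/p'}\Big(\sum X_1\Big)^{1/p}\lesssim WA^{1/p'}B^{1/p}.
\]
On the $0$-thin family, Lemma \ref{lem:chains}(a) gives $\sum_{R,l}Y\lesssim\sum_{Q\in\cS}\Phi_0(Q)\lesssim A$. By \eqref{eq:tau},
\[
\Sigma\lesssim WA^{1/p-1/2}\Big(\sum Y\Big)^{1/p'}\Big(\sum\tau_AX_1\Big)^{1/p}\lesssim WA^{1/2}B^{1/p}.
\]
Since $WB^{1/p}=A^{1/(p-1)}$, both bounds are at most $A^{1/(p-1)+1/2}$, as required.

\medskip\noindent\emph{Step 8. The case $r>1$: two kinds of good classes.}
By \eqref{eq:U} we now have $\sum_lUY\lesssim\sup_lY$. Suppose first that $m\ge2$ and $s/n\ge2/p$. Then \eqref{eq:main1}, \eqref{eq:LP}, H\"older's inequality and \eqref{eq:Y} give
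\begin{equation}\label{eq:easy}
\Sigma\lesssim A^\gamma\sum_{R,l}\Big(\frac{UY}{N_0}\Big)^{1/p'}\prod_{i=1}^m(\xi_iX_i)^{1/p_i}\lesssim A^\gamma
\end{equation}
for the class of all triples. So assume from now on that $m=1$ or $s/n<2/p$. We claim that $\Sigma\lesssim A^\gamma$ for every class of one of the following two kinds.
\begin{enumerate}
\item[(I)] The cubes $R$ lie in a $j$-thin family $\cR$ for some $j\ge1$.
\item[(II)] $\sum_R\sup_lY\lesssim1$.
\end{enumerate}

Consider (I). If $m\ge2$, then \eqref{eq:easy} holds with $\xi_j$ the indicator of $\cR$, by \eqref{eq:LP} with $J=\{1,\dots,m\}\setminus\{j\}$. If $m=1$, then \eqref{eq:main1} and \eqref{eq:Y} give
\[
\Sigma\lesssim W\sum_{R\in\cR}\sum_l(UY)^{1/p'-\nu}(c^2Y)^\nu X_1^{1/p}\lesssim WA^{1/p'}=A .
\]
For (II) we use \eqref{eq:main2} and \eqref{eq:tau}:
\[
\Sigma\lesssim WA^{\nu_0+(1/p-1/2)_+}\sum_{R,l}(UY)^{1/p'-\nu_0}\Big(\frac{\exp(-\delta l/A)}AY\Big)^{\nu_0}\prod_{i=1}^m(\tau_A\bar X_i)^{1/p_i}.
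\]
The sum is bounded, by H\"older's inequality. If $m=1$, the factor in front is $A^{2/p+1/2-1/r}$ for $p\le2$ and is at most $A$ for $p>2$. If $m\ge2$, then $1<s/n<2/p$, so $p<2$ and $\theta<\theta_0=\theta_*$. Thus $(0,1,\dots,1)$ satisfies \eqref{eq:constraints}, and the factor is $A^{2/p-1/2}\le A^\gamma$. This proves the claim.

If $R_1,\dots,R_m$ are not all equal, Lemma \ref{lem:chains}(c) splits the triples into two classes of kind (I), and we are done. So let $R_1=\dots=R_m\ne R_0$. Split the triples with $\lambda_0(Q)>\lambda_0(R)$ by Lemma \ref{lem:chains}(c) for the indices $0$ and $1$. The $1$-thin family gives a class of kind (I). On the $0$-thin family $\sum_RY'(R)\lesssim1$, so it gives a class of kind (II).

\medskip\noindent\emph{Step 9. The remaining triples.}
We are left with $R_1=\dots=R_m\ne R_0$ and $\lambda_0(Q)=\lambda_0(R)$. Then
\[
Y\le\phi_R\Phi_0(R)\le\lambda_0(R)v(R_0).
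\]
For $i\ge1$ call $R$ \emph{$i$-continuing} if $R_1\in\cC_i(R)$. As $R$ runs over the $i$-continuing cubes of one $i$-chain, the cubes $R_0$ are pairwise disjoint, and so are the intervals $(v(R_1),v(R)]$.

Fix $i$ and consider the $i$-continuing $R$ with $\pi_0R\in\cC_i(R)$. Those with $\pi_0R=P$ lie in the chain $\cC_i(P)$, so $\sum\lambda_0(R)v(R_0)\le\Phi_0(P)$ for them. By \eqref{eq:Phi0} this is a class of kind (II).

Let $\cR$ be the family of cubes that remain after this has been done for all $i$. For an $i$-chain $\cC$, let $\cC'$ be the set of $i$-continuing cubes in $\cC\cap\cR$. If $R\in\cC'$, then $\pi_0R$ contains the top of $\cC$. Thus $\lambda_0$ is constant on $\cC'$. Put $V_\cC=\sum_{R\in\cC'}\phi_Rv(R)$. Since $\phi_Rv(R)\le v(R)-v(R_1)$, we have for $0<\alpha\le1$
\begin{equation}\label{eq:V}
\sum_{R\in\cC',\ v(R)\le V_\cC}\phi_Rv(R)^\alpha\le\int_0^{V_\cC}x^{\alpha-1}dx=\frac{V_\cC^\alpha}\alpha,\qquad\sum_{R\in\cC',\ v(R)>V_\cC}\phi_R\le1 .
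\end{equation}

For $R\in\cR$, let $\Theta_R$ be the largest of $1$ and the numbers $V_{\cC_i(R)}/v(R)$, taken over those $i$ for which $R$ is $i$-continuing. Apply \eqref{eq:V} with $\alpha=1/2$ to each chain. As $\lambda_0$ is constant on $\cC'$, we get
\begin{equation}\label{eq:Theta}
\sum_{R\in\cR}\Theta_R^{1/2}\sup_lY\le\sum_{R\in\cR}\Theta_R^{1/2}\phi_R\Phi_0(R)\lesssim\sum_R\phi_R\Phi_0(R)\lesssim A .
\end{equation}
Now let $\alpha=(1/p'-\nu)/2$. Put $\xi_R=\phi_R\Theta_R^{-\alpha}$ on $\cR$ and $\xi_R=0$ elsewhere. This sequence is $i$-thin for every $i\ge1$: use \eqref{eq:V} for the $i$-continuing cubes and Lemma \ref{lem:chains}(b) for the others. Hence $\tilde\xi=\xi^{1-p/t}(c^2)^{p/t}$ is $i$-admissible for every $i\ge1$. Since $c\le c^{2\nu+2/t}$, \eqref{eq:main1} gives
\[
\Sigma\lesssim W\sum_{R\in\cR}\sum_l\big(\Theta_R^{1/2}UY\big)^{1/p'-\nu}(c^2Y)^\nu\prod_{i=1}^m(\tilde\xi X_i)^{1/p_i}.
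\]
By H\"older's inequality, \eqref{eq:U}, \eqref{eq:Theta} and \eqref{eq:Y}, this is at most a constant times $WA^{1/p'}=A\le A^\gamma$. The upper bounds are proved.
\end{proof}

\section{Proof of the lower bounds in Theorems \ref{thm:linear} and \ref{thm:multi}}\label{sec:lower}

The function $\mathcal N$ is nondecreasing and $\mathcal N(1)\gtrsim1$. So it suffices to find, for large $A$, examples with $\|a\|_s\lesssim1$, $[\vec w]_{A_{\vec P/r}}\lesssim A$ and $\|T\|\gtrsim A^\gamma$. All kernels and test functions will be nonnegative. In this section $W=A^{1/p}$, $L=\lfloor W^{1/\theta_*}\rfloor$, and $K$ is a positive integer bounded by a fixed power of $A$.

Fix $\varphi\in C_c^\infty(\R^{mn})$ with $\varphi\ge\chi_{B(0,2m)}$, and let $\varphi_j=2^{jmn}\varphi(2^j\cdot)$.

\begin{Lemma}\label{lem:kernel}
Let $d_k\in\R^{mn}$ with $|d_k|\eqsim2^{-k}$. Suppose that $c_{j,k}\ge0$ and $\sum_kc_{j,k}^2\le1$ for every $j$. Then the Fourier transform $a$ of
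\[
\sum_{k=1}^K\ \sum_{L\le j-k<2L}c_{j,k}2^{(k-j)s}\varphi_j(\cdot-d_k)
\]
satisfies $\|a\|_s\lesssim1$.
\end{Lemma}

\begin{proof}
Fix $J\in\Z$ and a large $D$. The term $(j,k)$ contributes to the inverse Fourier transform of $a(2^J\cdot)\psi$ a function bounded by a constant times
\[
c_{j,k}2^{(k-j)s}\min\{1,2^{(j-J)D}\}\,(1+|\vec y-2^Jd_k|)^{-D}.
\]
We estimate the norm of the sum in $L^2((1+|\vec y|)^{2s}d\vec y)$. The terms with $k\ge J$ contribute $\lesssim K2^{-Ls}\lesssim1$. For $k<J$ we have $(1+|\vec y|)^s\lesssim2^{(J-k)s}(1+|\vec y-2^Jd_k|)^s$. These bumps are almost orthogonal in $k$, because $|2^Jd_k|\eqsim2^{J-k}$. So for fixed $j$ they contribute $\lesssim2^{(J-j)s}\min\{1,2^{(j-J)D}\}$, which is summable in $j$.
\end{proof}

Fix a unit vector $\mathbf e\in\R^n$, and put $z_{i,k}=2^{-k}(1+\frac i{2m})\mathbf e$ for $0\le i\le m$. Let $N_0,\dots,N_m$ be positive integers with $N_\iota=1$ for some index $\iota$. Let $M_i\ge N_i$ satisfy $\prod_{i=0}^mM_i^{\theta_i}=W$. Put $\delta_i=1/N_i$ for $i\ne\iota$, and define $\delta_\iota$ by $\sum_{i=0}^m\theta_i\delta_i=s$. Then $n\le\delta_\iota\lesssim1$.

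\begin{Lemma}\label{lem:spikes}
Select finitely many pairs $(i,k)$, with $k$ a positive multiple of $N_i$. For each pair take a ball $\Gamma_{i,k}=B(z_{i,k},2^{-j})$ with $L\le j-k\le2L$. Then there are weights with $[\vec w]_{A_{\vec P/r}}\lesssim A$ such that
\[
\sigma_i\eqsim\frac{M_i2^{-k\delta_i}}{|\Gamma_{i,k}|}\ \text{ on }\Gamma_{i,k},\qquad\sigma_i(x)=|x|^{\delta_i-n}\ \text{ for }x\cdot\mathbf e<0 .
\]
\end{Lemma}

\begin{proof}
Start with $\sigma_i=|x|^{\delta_i-n}$, so that $\prod_{i=0}^m\sigma_i^{\theta_i}=1$. The balls $B_{i,k}=B(z_{i,k},2^{-k}/(100m))$ have disjoint doubles. For each selected pair put
\[
u(x)=1+M_i2^{-kn}\Big(2^{jn}\chi_{\Gamma_{i,k}}(x)+\frac{\chi_{B_{i,k}}(x)}{L\max\{|x-z_{i,k}|,2^{-j}\}^n}\Big).
\]
Multiply $\sigma_i$ by $u$ and one other weight $\sigma_{i'}$ by $u^{-\theta_i/\theta_{i'}}$. This preserves the product relation, so the weights $w_i=\sigma_i^{-p_i\theta_i}$ have $v=\sigma_0$. The two displayed properties are clear.

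The function $u-1$ is radially decreasing about $z_{i,k}$, and its integral is $\eqsim M_i2^{-kn}$. Its maximal function is therefore $\lesssim M_i2^{-kn}\max\{|x-z_{i,k}|,2^{-j}\}^{-n}$. This is $\lesssim Lu$ on $B_{i,k}$ and $\lesssim M_i$ elsewhere. Thus $[u]_{A_1}\lesssim L+M_i\lesssim W^{1/\theta_i}$.

Suppose that the diameter of a cube $Q$ is at most a small constant times its distance to the origin. Then $Q$ meets at most one ball $B_{i,k}$, and the powers of $|x|$ are essentially constant on $Q$. Hence $\prod_h\av{\sigma_h}_Q^{\theta_h}\lesssim[u]_{A_1}^{\theta_i}\lesssim W$.

Every other cube lies in a ball $B(0,\varrho)$ of comparable measure. Since $N_i\delta_i\ge1$,
\[
\sigma_i(B(0,\varrho))\lesssim\frac{\varrho^{\delta_i}}{\delta_i}+\sum_{k\in N_i\Z,\ 2^{-k}\le2\varrho}M_i2^{-k\delta_i}\lesssim M_i\varrho^{\delta_i}.
\]
So again the product of the averages is $\lesssim\prod_iM_i^{\theta_i}=W$.
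\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:multi}]
Let $x_0,\dots,x_m$ satisfy \eqref{eq:constraints}, and let $N_i$ be the largest power of $2$ not exceeding $A^{x_i}$. Put $N=\max_{i\ge1}N_i\le L$ and $K=\max\{N,N_0\}$. Take $M_i=N_i$ for $i\ge1$, and choose $M_0$ so that $\prod_iM_i^{\theta_i}=W$. By \eqref{eq:constraints}, $M_0\ge N_0$.

For $1\le k\le K$ let $k_i=N_i\lceil k/N_i\rceil$ and $j(k)=L+N\lceil k/N\rceil$. Then $j(k_i)=j(k)$ for $i\ge1$, $j(k_0)\ge j(k)$, and $2^{-k_i\delta_i}\eqsim2^{-k\delta_i}$ for all $i$. In Lemma \ref{lem:spikes} select all $(i,k)$ with $N_i\mid k$ and $1\le k\le K$, using the radius $2^{-j(k)}$. In Lemma \ref{lem:kernel} take $c_{j(k),k}=N^{-1/2}$, all other $c_{j,k}=0$, and
\[
d_k=(z_{0,k_0}-z_{1,k_1},\dots,z_{0,k_0}-z_{m,k_m}).
\]
We have $|d_k|\eqsim2^{-k}$ because $k_\iota=k$. Finally, let
\[
f_i=\sum_{N_i\mid k,\ 1\le k\le K}(M_i2^{-k\delta_i})^{\theta_i}\,2^{j(k)n/r}\chi_{\Gamma_{i,k}},\qquad\text{so that}\quad\|f_i\|_{L^{p_i}(w_i)}^{p_i}\eqsim\frac K{N_i}.
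\]

On $\Gamma_{0,k_0}$, the $k$-th term of the kernel contributes to $T(\vec f\,)$ at least a constant times
\[
N^{-1/2}2^{ks}\prod_{i=1}^m(M_i2^{-k\delta_i})^{\theta_i}\eqsim N^{-1/2}W\,v(\Gamma_{0,k_0})^{-1/p}.
\]
There are $K/N_0$ such balls, and each receives $N_0$ of these contributions. Therefore
\[
\|T\|\gtrsim\frac{WN^{-1/2}N_0(K/N_0)^{1/p}}{\prod_{i=1}^m(K/N_i)^{1/p_i}}=WN^{-1/2}\prod_{i=0}^mN_i^{1/p_i}.
\]
For a maximizing choice of the $x_i$, this is $\eqsim A^\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:linear}]
The preceding construction also works for $m=1$. With $(x_0,x_1)=(1,0)$ it gives $\|T\|\gtrsim A$. This settles the case $s<n$, $p\ge2$. For $s=n$ we may use duality. So we may assume $p\le2$, and then $\theta_*=\theta_0$ and $L=\lfloor A\rfloor$.

Let $K=L$ if $r>1$, and $K=\lfloor A^{1/(p-1)}\rfloor$ if $r=1$. In both cases $K\ge L$ and $K^{\theta_1}\le W$. Take $\iota=0$, $N_0=1$, $N_1=M_1=K$ and $M_0^{1/p}=WK^{-\theta_1}$. In Lemma \ref{lem:spikes} select only the pairs $(0,k)$, $1\le k\le K$, using the radius $2^{-k-2L}$. In Lemma \ref{lem:kernel} take $d_k=z_{0,k}$ and $c_{j,k}=L^{-1/2}$ for $L\le j-k<2L$. Let
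\[
f=\sigma_1^{1/r}\chi_{\{|x|<1,\ x\cdot\mathbf e<0\}},\qquad\text{so that}\quad\|f\|_{L^p(w)}^p\eqsim K .
\]
Put $H=1$ if $r>1$ and $H=K$ if $r=1$. For $0\le j\le3K$ we have $2^{jn}\int_{|y|<2^{-j}}f\eqsim H2^{js}$. Summing over the $L$ values of $j$ attached to $k$, we get $Tf\gtrsim L^{1/2}H2^{ks}$ on $\Gamma_{0,k}$. Also $v(\Gamma_{0,k})\eqsim M_02^{-k\delta_0}\ge M_02^{-kps}$. Hence
\[
\|T\|\gtrsim L^{1/2}HM_0^{1/p}\eqsim A^{1/p+1/2}HK^{-\theta_1}.
\]
This is $\eqsim A^{2/p+1/2-1/r}$ if $r>1$, and $\eqsim A^{1/(p-1)+1/2}$ if $r=1$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

We first show that one classical operator already has the behaviour described in the introduction. Recall that the $L^r$-H\"ormander condition of \cite{Li} requires, in particular, that the difference $K(x,\cdot)-K(z,\cdot)$ of the kernel lie in $L^{r'}((2^kQ)^m\setminus(2^{k-1}Q)^m)$ for all cubes $Q$, all $x,z\in\frac12Q$ and all $k\ge1$.

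\begin{Proposition}\label{prop:example}
Let $d\in\R^{mn}\setminus\{0\}$ and
\[
a(\vec\xi\,)=e^{-2\pi id\cdot\vec\xi}(1+4\pi^2|\vec\xi\,|^2)^{-s/2}.
\]
Then $\|a\|_s<\infty$, but the kernel of $T$ fails the $L^r$-H\"ormander condition with $r=mn/s$.

If $m=1$ and $s=n$, then $|\partial^\alpha a(\xi)|\lesssim_d|\xi|^{-|\alpha|}$ for $|\alpha|\le n$, and
\[
\sup_{[w]_{A_2}\le A}\|T\|_{L^2(w)\to L^2(w)}\eqsim_dA^{3/2}.
\]
In particular, this operator has no sparse bound with $L^1$ averages.
\end{Proposition}

\begin{proof}
The estimates for the symbol are immediate. The convolution kernel is $G_s(\cdot-d)$, where $G_s>0$ is the Bessel kernel. It is smooth away from the origin. Near the origin $G_s(\vec y)\eqsim|\vec y|^{s-mn}$ if $s<mn$, and $G_s(\vec y)\eqsim\log(1/|\vec y|)$ if $s=mn$. So $G_s$ is not in $L^{r'}$ near the origin. If $Q$ is small and $x\ne z$, then $K(x,\cdot)$ and $K(z,\cdot)$ have their singularities at distinct points outside $Q^m$. Thus the $L^r$-H\"ormander condition fails.

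Let $m=1$, $s=n$ and $p=2$. The upper bound is Theorem \ref{thm:linear}. For the lower bound apply Lemma \ref{lem:spikes} with $N_0=N_1=M_1=1$ and $M_0=A$. Select the pairs $(0,1)$ and $(1,1)$, both with radius $2^{-1-L}$. Rotate and dilate the weight so that $z_{0,1}-z_{1,1}=d$. Then $f=\sigma_1\chi_{\Gamma_{1,1}}$ has $\|f\|_{L^2(w)}\eqsim\int f\eqsim1$. On $\Gamma_{0,1}$ we have $Tf\gtrsim L\eqsim A$, and $w(\Gamma_{0,1})\eqsim A$. So $\|T\|\gtrsim A^{3/2}$. A sparse bound with $L^1$ averages would give $\|T\|\lesssim A$.
\end{proof}

\begin{Remark}
We verify that, for $s<mn$, we have $\gamma\le\gamma_0$, with equality only if $\gamma_0=1$. Formula \eqref{eq:old} can be written as
\[
\gamma_0=\frac1p+\frac1p\max_{0\le i\le m}\frac1{p_i\theta_i}.
\]
The second condition in \eqref{eq:constraints} gives $\sum_ix_i/p_i\le\gamma_0-1/p$. So for $m\ge2$ we have $\gamma<\gamma_0$ unless the maximum defining $\gamma$ is attained with $x_1=\dots=x_m=0$. In that case $\gamma=\max\{1,1/p\}$, while always $\gamma_0\ge1$ and $\gamma_0>1/p$. For $m=1$, the inequality $\gamma>1$ forces $p<2$ and $\theta_1<1/2$. Then $\gamma-1/p=1/2-\theta_1<1/(p^2\theta_1)\le\gamma_0-1/p$.
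\end{Remark}

\begin{Remark}
The only case of Theorem A that we leave open is $m\ge2$, $s=mn$. There \eqref{eq:U} fails, so one concentration point of $\sigma_i$ can be reused at many frequency scales. Step 7 handles this when $m=1$, but we do not know the sharp exponent when $m\ge2$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BGX} T. Bai, P. Guo and J. Xu, \emph{Sharp Herz conditions and optimal weight dependence for Fourier multipliers on matrix-weighted Besov spaces}, arXiv:2612.04924.

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Multi-scale sparse domination}, Mem. Amer. Math. Soc. \textbf{298} (2024).

\bibitem{BCDH} T. A. Bui, J. M. Conde-Alonso, X. T. Duong and M. Hormozi, \emph{A note on weighted bounds for singular operators with nonsmooth kernels}, Studia Math. \textbf{236} (2017), 245--269.

\bibitem{DP} F. Di Plinio, \emph{Sparse domination modulo polynomials}, arXiv:2610.09771.

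\bibitem{GMNT} L. Grafakos, A. Miyachi, H. V. Nguyen and N. Tomita, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, II}, J. Math. Soc. Japan \textbf{69} (2017), 529--562.

\bibitem{HL} P. Honz\'ik and A. K. Lerner, \emph{The sharp power of the $A_2$ characteristic for rough homogeneous singular integrals}, arXiv:2612.32143.

\bibitem{Hor} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Hyt} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{KW} D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. \textbf{255} (1979), 343--362.

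\bibitem{Lac} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{Ler10} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. \textbf{42} (2010), 843--856.

\bibitem{Ler13} A. K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. (2013), 3159--3170.

\bibitem{Ler19} A. K. Lerner, \emph{Quantitative weighted estimates for the Littlewood--Paley square function and Marcinkiewicz multipliers}, Math. Res. Lett. \textbf{26} (2019), 537--556.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{Li} K. Li, \emph{Sparse domination theorem for multilinear singular integral operators with $L^r$-H\"ormander condition}, Michigan Math. J. \textbf{67} (2018), 253--265; arXiv:1606.03925.

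\bibitem{LS} K. Li and W. Sun, \emph{Weighted estimates for multilinear Fourier multipliers}, Forum Math. \textbf{27} (2015), 1101--1116.

\bibitem{Mar} \emph{Sharp weighted estimates for the Littlewood--Paley square function and Marcinkiewicz multipliers}, preprint, arXiv:2612.41850.

\end{thebibliography}

\end{document}
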